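\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\prf{\noindent{\bf Proof. }}
\def\qed{\hfill$\square$\medskip}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\cE{\mathcal{E}}
\def\cP{\mathcal{P}}
\def\P{{\mathsf P}}
\def\E{{\mathsf E}}
\def\eps{\varepsilon}
\def\p{\varphi}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{Sticky flows on the circle by a maximum principle.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

This note gives a short proof of the theorem on which Le Jan and Raimond's
sticky flows rest (\cite[theorem 3.3]{sticky}, see also \cite{noises}): the
Dirichlet forms of sticky L\'evy particles on the circle are compatible, and
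their semigroups are strong Feller. We treat every symmetric L\'evy process
with non-polar points and every stickiness $\tau\in[0,1]$. Compatibility is
read off a P\'olya urn whose balls are paths. The strong Feller property
follows by differentiating one $L^2$ norm, and comes with an explicit modulus
of continuity that does not depend on $\tau$.

The proof of the strong Feller property in \cite{sticky} is a coupling. It
needs the Markov process attached to the form, the strong Markov property at a
meeting time, the identification of two particles before they meet with
independent L\'evy processes, and the fact that nearby L\'evy particles meet
quickly. Here these four ingredients are replaced by a Fourier series
(lemma \ref{barrier}) and a maximum principle (proposition \ref{max}). The
recursion between the forms used in \cite{sticky} is not needed either. Later
approaches, by a martingale problem \cite{hw} or by the Bethe ansatz
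\cite{bw}, concern Brownian particles only.

We keep from \cite{sticky} the identity of lemma \ref{urn}, its use through
resolvents, and the idea of comparing two subsystems that differ by one
particle. Doubling the variables to obtain regularity goes back to Ishii and
Lions \cite{il}, and its role as the analytic counterpart of coupling is
explained in \cite{pp}. Testing against a positive part is Stampacchia's
method. The urn is that of Blackwell and MacQueen \cite{bm}; Le Jan and
Lemaire \cite{ll} use urns to draw the steps of a discrete sticky flow.

\section{A maximum principle for compatible semigroups.}

Let $(M,d)$ be a compact metric space and $\Delta$ the diagonal of $M^2$. On
$M^n$ put $d(x,y)=\sum_i d(x_i,y_i)$. Let $m_n$ be the law of the first $n$
terms of an exchangeable sequence in $M$, and $\la\cdot,\cdot\ra_n$ the scalar
product of the real space $L^2(m_n)$. For each $n$, let $\P^{(n)}_t$ be a
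strongly continuous symmetric Markovian semigroup on $L^2(m_n)$, with
$\P^{(n)}_t1=1$ and with generator $A_n$.

\begin{definition}
These semigroups, or their Dirichlet forms, are called compatible if
\begin{equation}\label{comp}
\P^{(n)}_t(f_I)=(\P^{(k)}_tf)_I
\end{equation}
for every $f\in L^2(m_k)$ and every list $I=(i_1,\dots,i_k)$ of distinct
elements of $\{1,\dots,n\}$, where $f_I(x)=f(x_{i_1},\dots,x_{i_k})$.
\end{definition}

It is enough to check (\ref{comp}) for permutations and for the maps
$f\mapsto f\otimes1$, since these generate all the maps $f\mapsto f_I$.

\begin{proposition}\label{max}
Assume that the semigroups are compatible, and that some $h\geq0$ in the
domain of $A_2$ satisfies $A_2h=-1$ $m_2$-a.e.\ outside $\Delta$. Then for
$t>0$ and Borel $f:M^n\to[0,1]$,
\begin{equation}\label{lip}
|\P^{(n)}_tf(x)-\P^{(n)}_tf(y)|\leq\frac1t\sum_{i=1}^nh(x_i,y_i)
\end{equation}
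for $m_{2n}$-almost every $(x,y)$.
\end{proposition}

\prf We work in $L^2(m_{2n})$ and write $A=A_{2n}$. Let
$z^i=(y_1,\dots,y_i,x_{i+1},\dots,x_n)$, so that $z^0=x$ and $z^n=y$. Fix
$i\geq1$ and set, for $0\leq s\leq t$,
$$u_s=\P^{(n)}_sf(z^{i-1})-\P^{(n)}_sf(z^i),\qquad H=h(x_i,y_i),\qquad
w_s=tu_s-H-(t-s).$$
By (\ref{comp}), $u_s=\P^{(2n)}_su_0$, and $H$ is in the domain of $A$ with
$AH=(A_2h)(x_i,y_i)$. As $A$ is self-adjoint, for $s>0$ the function $w_s$ is
in its domain and
$$\partial_sw_s=Aw_s+(AH+1).$$
Where $x_i\neq y_i$ we have $AH+1=0$. Where $x_i=y_i$ we have $z^{i-1}=z^i$,
hence $u_s=0$ and $w_s^+=0$. Therefore
$$\frac12\frac{d}{ds}\|w_s^+\|^2=\la w_s^+,\partial_sw_s\ra
=\la w_s^+,Aw_s\ra\leq0.$$
The last inequality holds because, for any $w$ and any $\eps>0$,
$$\la w^+,\P^{(2n)}_\eps w\ra\leq\la w^+,\P^{(2n)}_\eps w^+\ra
\leq\|w^+\|^2=\la w^+,w\ra.$$
Since $u_0\leq1$, we have $w_0^+=0$. Hence $w_t^+=0$, that is $u_t\leq H/t$.
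Summing over $i$ gives one half of (\ref{lip}), and replacing $f$ by $1-f$
gives the other. \qed

A semigroup of Markov kernels on $M^n$ is {\em strong Feller} if for $t>0$ it
maps bounded Borel functions to continuous ones. It is {\em Feller} if it acts
as a strongly continuous semigroup on $C(M^n)$.

\begin{corollary}\label{version}
Assume in addition that $h$ is continuous and vanishes on $\Delta$, that $m_1$
has full support, and that $m_n\otimes m_1\ll m_{n+1}$ for all $n$. Then each
$\P^{(n)}_t$ is given by a strong Feller semigroup of Markov kernels. For these
kernels and bounded Borel functions, (\ref{comp}) and (\ref{lip}) hold
everywhere.
\end{corollary}

\prf Put $\nu=m_1^{\otimes n}$. Then $\nu\ll m_n$, so $m_n$ has full support,
and $m_n\otimes\nu\ll m_{2n}$. Let $u=\P^{(n)}_tf$ be as in (\ref{lip}), and
let $u_\eps(x)$ be the mean of $u$ with respect to the weight
$(\eps-d(x,y))^+\nu(dy)$. The functions $u_\eps$ are continuous. By
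(\ref{lip}) and Fubini's theorem, they tend to $u$ in $L^\infty(m_n)$ as
$\eps\to0$. By full support they converge uniformly, and $u$ has a unique
continuous version.

From now on $\P^{(n)}_tf$ denotes the continuous version, for $t>0$ and any
bounded Borel $f$. Linearity, positivity, the semigroup law, (\ref{comp}) and
(\ref{lip}) are almost everywhere relations between continuous functions, so
they hold everywhere. If $1\geq f_j\downarrow0$, the limit of $\P^{(n)}_tf_j$
vanishes a.e.\ and is continuous by (\ref{lip}), so it vanishes everywhere.
Thus $f\mapsto\P^{(n)}_tf(x)$ is a probability measure for each $x$. \qed

\section{Sticky Dirichlet forms and an urn of paths.}

Take $M=S^1=\RR/2\pi\ZZ$, with its uniform probability $\lambda$. Let $\P_t$
be the semigroup of a symmetric L\'evy process on $M$. It multiplies $e^{ikx}$
by $e^{-t\psi(k)}$, where $\psi\geq0$ is even, $\psi(0)=0$ and
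$\psi(k)=O(k^2)$. The Dirichlet form of $\P_t^{\otimes k}$ on
$L^2(\lambda^{\otimes k})$ is
$$\cE^{\odot k}(F,G)=\sum_{\xi\in\ZZ^k}
\big(\psi(\xi_1)+\dots+\psi(\xi_k)\big)\hat F(\xi)\overline{\hat G(\xi)}.$$
It is continuous for the $C^1$ norm and has $C^1(M^k)$ as a core.

We recall the definitions of \cite{sticky}. Fix $\tau\in[0,1]$ and put
$c_n=1-\tau+n\tau$. Grow a random partition, starting from $\{\{1\}\}$, as
follows: $n+1$ opens a new block with probability $(1-\tau)/c_n$, and joins an
existing block $B$ with probability $|B|\tau/c_n$. On the set $\cP_n$ of
partitions of $\{1,\dots,n\}$ this gives the law
$$p_\pi=\frac{(1-\tau)^{|\pi|-1}\,\tau^{n-|\pi|}}{c_1\cdots c_{n-1}}
\prod_{B\in\pi}(|B|-1)!\qquad(0^0=1),$$
which is invariant under permutations. Let $\p_\pi:M^{|\pi|}\to M^n$ give the
value $y_j$ to all the coordinates in the $j$-th block of $\pi$. For
$f,g\in C^1(M^n)$, set
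$$m_n=\sum_{\pi\in\cP_n}p_\pi\,(\p_\pi)_*\lambda^{\otimes|\pi|},\qquad
\cE_n(f,g)=\sum_{\pi\in\cP_n}p_\pi\,
\cE^{\odot|\pi|}(f\circ\p_\pi,g\circ\p_\pi).$$

The form $\cE_n$ is closable in $L^2(m_n)$: if $(f_j)$ is $\cE_n$-Cauchy and
tends to $0$ in $L^2$, the same is true of $(f_j\circ\p_\pi)$ for the closed
form $\cE^{\odot|\pi|}$ whenever $p_\pi>0$, so $\cE_n(f_j,f_j)\to0$. It is
Markovian because each term is. The closure of a Markovian form is a Dirichlet
form \cite[theorem 3.1.1]{fot}. We write $D_n$ for its domain and $\P^{(n)}_t$
for its semigroup. Note that $\P^{(n)}_t1=1$ and $\P^{(1)}_t=\P_t$.

Define $Q:C^1(M^{n+1})\to C^1(M^n)$ by
$$Qf(x)=\frac{1-\tau}{c_n}\int f(x,y)\,\lambda(dy)
+\frac{\tau}{c_n}\sum_{i=1}^nf(x,x_i).$$

\begin{lemma}\label{urn}
For $f\in C^1(M^{n+1})$ and $g\in C^1(M^n)$,
$$\la f,g\otimes1\ra_{n+1}=\la Qf,g\ra_n,\qquad
\cE_{n+1}(f,g\otimes1)=\cE_n(Qf,g).$$
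\end{lemma}

\prf Let $Z^1$ be the L\'evy process with initial law $\lambda$. Given the
paths $Z^1,\dots,Z^n$, let $Z^{n+1}$ be a new independent path of the same law
with probability $(1-\tau)/c_n$, and a repetition of $Z^i$ with probability
$\tau/c_n$ for each $i\leq n$. Put $X^n=(Z^1,\dots,Z^n)$. The repetitions
divide $\{1,\dots,n\}$ into a partition of law $(p_\pi)$, whose blocks carry
independent paths. So for $F,G\in C^1(M^n)$, as $t\to0$,
\begin{align*}
\E[F(X^n_0)G(X^n_t)]
&=\sum_{\pi\in\cP_n}p_\pi\int(F\circ\p_\pi)\,
\P_t^{\otimes|\pi|}(G\circ\p_\pi)\,d\lambda^{\otimes|\pi|}\\
&=\la F,G\ra_n-t\,\cE_n(F,G)+o(t).
\end{align*}
Conditioning on the first $n$ paths gives
$$\E[f(X^{n+1}_0)\,g(X^n_t)]=\E[Qf(X^n_0)\,g(X^n_t)].$$
The two identities are the terms of order $0$ and $1$ in $t$. \qed

In particular $m_n$ is the law of the first $n$ terms of the exchangeable
sequence $(Z^i_0)$, and
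\begin{equation}\label{ac}
m_{n+1}\geq\frac{1-\tau}{c_n}\,m_n\otimes\lambda.
\end{equation}

\section{The strong Feller property on $S^1$ and sticky flows.}

Assume now that points are not polar, in the sense that\footnote{This is the
condition of \cite{sticky}. It is printed there as an integral, which has to be
taken over the dual group $\ZZ$, where $\psi$ is defined.}
$$\sum_{k\in\ZZ}\frac1{1+\psi(k)}<\infty.$$
The zeros of $\psi$ form a subgroup of $\ZZ$, which must then be $\{0\}$.
Hence $\sum_{k\geq1}1/\psi(k)<\infty$, and
\begin{equation}\label{h}
h(x,y)=\sum_{k\geq1}\frac{1-\cos k(x-y)}{\psi(k)}
\end{equation}
is continuous, nonnegative, and zero on $\Delta$.

\begin{lemma}\label{barrier}
If $0<\tau<1$, then $h$ is in the domain of $A_2$ and
$A_2h=\tau^{-1}1_\Delta-1$.
\end{lemma}

\prf We have $m_2=(1-\tau)\lambda^{\otimes2}+\tau\lambda_\Delta$, where
$\lambda_\Delta$ is the uniform probability on $\Delta$. The function
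$e_k=1-\cos k(x-y)$ vanishes on $\Delta$, so for smooth $v$,
$$\cE_2(e_k,v)=(1-\tau)\,\cE^{\odot2}(e_k,v)
=-(1-\tau)\,\psi(k)\big(\hat v(k,-k)+\hat v(-k,k)\big).$$
In particular the terms $e_k/\psi(k)$ of (\ref{h}) are $\cE_2$-orthogonal, with
energies $(1-\tau)/\psi(k)$. The series therefore converges in $D_2$. Since
$\sum_{k\in\ZZ}\hat v(k,-k)=\int v\,d\lambda_\Delta$, we get
$$\cE_2(h,v)=(1-\tau)\Big(\int v\,d\lambda^{\otimes2}
-\int v\,d\lambda_\Delta\Big)=\la1-\tau^{-1}1_\Delta,v\ra_2.$$
Smooth functions are dense in $C^1(M^2)$, hence in $D_2$, and the lemma
follows. \qed

\begin{theorem}\label{main}
Let $\tau\in[0,1]$.
\begin{description}
\item[(i)] The Dirichlet forms $\cE_n$, $n\geq1$, are compatible.
\item[(ii)] Their semigroups are given by Markov kernels on $(S^1)^n$ which
are Feller, strong Feller, and compatible at every point. These kernels
satisfy (\ref{lip}) for all $x$ and $y$, with $h$ given by (\ref{h}).
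\end{description}
\end{theorem}

\prf {\bf(i)}: Permutations preserve $m_n$ and $\cE_n$, so they commute with
$\P^{(n)}_t$. For $\alpha>0$, let
$\cE_n^\alpha=\cE_n+\alpha\la\cdot,\cdot\ra_n$ and
$G^{(n)}_\alpha=(\alpha-A_n)^{-1}$. As $Q(g\otimes1)=g$, lemma \ref{urn} shows
that $g\mapsto g\otimes1$ is an isometry from $\cE^\alpha_n$ to
$\cE^\alpha_{n+1}$. It therefore maps $D_n$ into $D_{n+1}$, and the two
identities of the lemma extend to $g\in L^2(m_n)$ and to $g\in D_n$
respectively. For $v\in L^2(m_n)$ and $f\in C^1(M^{n+1})$ we obtain
$$\cE^\alpha_{n+1}\big(f,(G^{(n)}_\alpha v)\otimes1\big)
=\cE^\alpha_n(Qf,G^{(n)}_\alpha v)=\la Qf,v\ra_n=\la f,v\otimes1\ra_{n+1}.$$
Such $f$ are dense in $D_{n+1}$, so
$G^{(n+1)}_\alpha(v\otimes1)=(G^{(n)}_\alpha v)\otimes1$. Uniqueness of Laplace
transforms gives the same relation for the semigroups.

\medskip
{\bf(ii)}: Let $0<\tau<1$. By (i), (\ref{ac}) and lemma \ref{barrier},
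corollary \ref{version} applies. It gives everything except strong continuity
on $C(M^n)$. By (\ref{comp}), each coordinate moves according to $\P_t$. So if
$f$ is $L$-Lipschitz,
\begin{equation}\label{time}
\|\P^{(n)}_tf-f\|_\infty\leq nL\int d(0,y)\,\P_t(0,dy),
\end{equation}
which tends to $0$ with $t$. Lipschitz functions are dense in $C(M^n)$, so this
completes the proof for $0<\tau<1$.

The two extreme values follow from this case. For $\tau=0$ we have
$\P^{(n)}_t=\P_t^{\otimes n}$. We have just proved (\ref{lip}) for
$\P^{(1)}_t=\P_t$, and it suffices to apply it to one coordinate at a time.

For $\tau=1$, the measure $m_n$ is carried by the circle
$\{x_1=\dots=x_n\}$, on which $\P^{(n)}_t$ is $\P_t$. It only remains to extend
the kernels to $M^n$, and we do so by letting $\tau\uparrow1$. The bounds
(\ref{lip}) and (\ref{time}) do not depend on $\tau$, so for Lipschitz $f$ the
functions $(t,x)\mapsto\P^{(n)}_tf(x)$, $0<\tau<1$, are equicontinuous. By
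Ascoli's theorem and a diagonal extraction, along some sequence $\tau_j\to1$
the functions $\P^{(n)}_tf$ converge uniformly for all $n$, $t$ and
$f\in C(M^n)$. The limits are compatible Feller semigroups. They satisfy
(\ref{lip}) for continuous $f$, hence for Borel $f$, since (\ref{lip}) is a
bound on a total variation distance. As $m_n$ depends continuously on $\tau$,
its value at $\tau=1$ is invariant for the limit. So from almost every point of
the circle $\{x_1=\dots=x_n\}$ the limit kernel is carried by that circle, and
its first marginal is $\P_t$. It is thus a version of the semigroup for
$\tau=1$. \qed

The extension of De Finetti's theorem in \cite[section 2]{ljr} attaches to
every compatible family of Feller semigroups on a compact metric space a
stochastic flow of kernels $(K_{s,t},\ s\leq t)$ with
$\E[K_{0,t}^{\otimes n}]=\P^{(n)}_t$. Applied to theorem \ref{main}, it gives
Le Jan and Raimond's sticky flow with stickiness $\tau$ and exponent $\psi$.

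\begin{remark}
Integrating (\ref{lip}) against $m_n(dy)$ shows that $\P^{(n)}_t(x,\cdot)$
tends to $m_n$ in total variation as $t\to\infty$, uniformly in $x$ and $\tau$.
This supplies the convergence to equilibrium used in
\cite[proposition 3.4]{sticky} to describe the flow at large times.
\end{remark}

\begin{remark}
For Brownian particles, $\psi(k)=k^2/2$ and $h(x,y)=r(2\pi-r)/2$, where
$r=d(x,y)$. This is the mean time that two independent particles take to meet,
which is what suggests the choice of $h$. In this case (\ref{lip}) shows that
$\P^{(n)}_tf$ is $(\pi/t)$-Lipschitz for every Borel $f$ with values in
$[0,1]$, whatever $n$ and $\tau$.
\end{remark}

\end{document}
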